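# Integrable chipping models are q-Hahn or free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Povolotsky found the q-Hahn process by imposing a particular Bethe ansatz on one-dimensional, one-step chipping models with factorized steady state. We prove a classification that assumes no ansatz and no factorization, and that holds in every dimension for every finite set of jumps. Under a positivity condition, a single local conserved operator other than the particle number forces the model to be q-Hahn or a system of independent walkers. So does a single other commuting chipping operator. We also determine all number-preserving local conserved operators of every such model.

## 1. Setting and results

### Chipping models

Let $J\subset\mathbb Z^d$ be finite, with $J-J$ generating $\mathbb Z^d$. The last condition is a normalization, since otherwise the lattice splits into non-interacting cosets.

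Identify finite particle configurations with monomials in $V=\mathbb C[X_x:x\in\mathbb Z^d]$, and let $V_N$ be the part of degree $N$. Given weights $\varphi_n$ on the $n$-element multisets of $J$, with $\varphi_0=1$, put
$$M\Big(\prod_xX_x^{n_x}\Big)=\prod_x\ \sum_{\{j_1,\dots,j_{n_x}\}}\varphi_{n_x}(j_1,\dots,j_{n_x})\,X_{x+j_1}\cdots X_{x+j_{n_x}} .$$
We call $M$ a *chipping operator* if the numbers $p_j=\varphi_1(j)$, $j\in J$, are nonzero and sum to $1$. Complex weights are allowed.

We call $M$ a *chipping model* if in addition every $\varphi_n$ is a probability distribution. All piles of particles then break up independently and simultaneously. We assume:

**(P)** There is an injective homomorphism $\lambda:\mathbb Z^d\to\mathbb R$, minimized on $J$ at $j_-$ and maximized at $j_+$, such that $\varphi_n(j_-,\dots,j_-)>0$ and $\varphi_n(j_-,\dots,j_-,j_+)>0$ for all $n\ge1$.

Every model with strictly positive probabilities satisfies (P).

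If $|J|=2$, then $d=1$. After a reflection and a change to a moving frame we take $j_-=0$, $j_+=1$. We then write $\varphi(m|n)$ for the probability that $m$ of $n$ particles move, and $p=\varphi(1|1)$. This is the setting of [1], and (P) says that $\varphi(0|n)\varphi(1|n)>0$.

### Local charges

A *local operator* is a sum $Q=\sum_{x\in\mathbb Z^d}q_x$ with the following properties.

- For a fixed $R$, each $q_x$ is a degree-preserving linear operator on $\mathbb C[X_y:|y-x|_\infty\le R]$, extended linearly over the other variables.
- $q_x1=0$. This normalization removes multiples of the identity.
- The density $q_x$ is periodic in $x$, with any period.

No boundedness or polynomial form is required of $q_x$. A *local charge* is a local operator that commutes with $M$. The particle number is always one.

### The q-Hahn family

We use coordinates that include the limiting cases of the family. For parameters $\alpha,\gamma,p$, put $\beta=1-\alpha-\gamma$, $s=1-\gamma$, $t=1-\alpha$. For $k\ge0$ put
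$$h_k=\sum_{i=0}^{k-1}s^it^{k-1-i},\quad D_k=s^k+\gamma h_k,\quad u_k=pt^k+\alpha h_k,\quad w_k=(1-p)s^k+\gamma h_k .$$
A chipping operator with $J=\{0,1\}$ is *q-Hahn* if, for some parameters with all $D_k\neq0$,
$$\varphi(m|n)=\frac{h_1\cdots h_n}{(h_1\cdots h_m)(h_1\cdots h_{n-m})}\cdot\frac{u_0\cdots u_{m-1}\;w_0\cdots w_{n-m-1}}{D_0\cdots D_{n-1}} .\tag{1}$$
The first fraction is a homogenized Gaussian binomial coefficient, hence a polynomial in $s,t$.

For generic parameters put $q=s/t$, $\nu=\alpha/\gamma$ and $\mu=p+\nu(1-p)$. Then $D_k,u_k,w_k$ equal $t^k/(1-\nu)$ times $1-\nu q^k$, $\mu-\nu q^k$, $1-\mu q^k$ respectively. So (1) is Povolotsky's formula
$$\varphi(m|n)=\mu^m\frac{(\nu/\mu;q)_m(\mu;q)_{n-m}}{(\nu;q)_n}\,\frac{(q;q)_n}{(q;q)_m(q;q)_{n-m}} .$$

### Previous results

Theorem 1 of [1] is the following identity; see also Rosengren's earlier formula [2]. We use it only for generic $\alpha,\gamma$.

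**Quantum binomial theorem.** *If $BA=\alpha A^2+\beta AB+\gamma B^2$ in an associative algebra, then $(pA+(1-p)B)^n=\sum_m\varphi(m|n)A^mB^{n-m}$, with $\varphi$ given by (1).*

Povolotsky deduced that (1) describes the one-step models whose evolution reduces to a free equation with two-particle boundary conditions. Thiery and Le Doussal [3] applied the same criterion to polymers. Later work supplied:

- the spectral theory of these models [4];
- a Hecke algebra construction [5];
- two-sided continuous-time versions [6];
- commuting transfer matrices [7, 8];
- the beta random walk [9].

These works show that the q-Hahn family is integrable. They do not exclude models that are integrable in some other way.

Rigorous absence of local charges was established for a spin chain by Shiraishi [10]. Hokkyo [11] and Sanatani, Shiraishi and Ishii [12] obtained general integrability criteria for Hamiltonians with finite-dimensional sites. Sanatani and Shiraishi [13] classified the charges of bosonic chains with symmetric nearest-neighbour hopping and on-site interaction. They found non-Hermitian examples that have one nontrivial charge but no hierarchy. These results do not cover chipping models, which are discrete-time systems with infinite-dimensional sites.

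### The new result

**Theorem.** *Let $M$ be a chipping model satisfying (P), with any $d$ and any $J$. The following are equivalent.*

*(a) $M$ has a local charge that is not a multiple of the particle number.*

*(b) $M$ commutes with a chipping operator $\tilde M\ne M$ having the same jump set.*

*(c) The particles move independently, or $|J|=2$ and $M$ is q-Hahn.*

*If these conditions hold, then for each Laurent polynomial $f=\sum_jf_jz^j$ in $d$ variables there is exactly one local charge $Q_f$ with $Q_fX_0=\sum_jf_jX_j$. These charges commute, and there are no others.*

For generic q-Hahn parameters, (c)⇒(a) and (c)⇒(b) are essentially known [5–8]. The implications (a)⇒(c) and (b)⇒(c), and the completeness of the list of charges, are to my knowledge new even for $J=\{0,1\}$.

For interacting models, the hypotheses of [1] thus become consequences of integrability: dimension one, two jumps, the Bethe ansatz, and the product form of (1) that gives a factorized steady state. Section 7 applies the theorem to random walks in random environments and shows that (P) cannot simply be dropped.

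The guiding idea, that higher conservation laws forbid diffractive scattering, comes from physics [14]. We implement it algebraically, using shuffle products in the manner of Feigin and Odesskii [15].

## 2. A charge is determined by its action on one particle

From now on $M$ satisfies (P). Put $\delta=\lambda(j_+-j_-)>0$ and $\Lambda(z)=\sum_jp_jz^j$. Distances and diameters are taken in the sup norm.

Let $Q$ be a local operator. An $N$-particle configuration $\xi$ of diameter greater than $2R(N-1)$ splits as $\xi'\xi''$, with two nonempty parts separated by a gap greater than $2R$ in some coordinate. No $q_x$ sees both parts, so
$$Q(\xi'\xi'')=(Q\xi')\xi''+\xi'(Q\xi'').\tag{2}$$
Also, for any configuration $\xi$, every particle in a monomial of $Q\xi$ lies within $2R$ of a particle of $\xi$.

**Lemma 1.** *Let $N\geq2$. An $M$-invariant subspace of $V_N$ that involves only configurations of bounded diameter is zero.*

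*Proof.* For $\xi=X_{x_1}\cdots X_{x_N}$ let $W(\xi)=\sum_i(\max_k\lambda(x_k)-\lambda(x_i))$. Suppose the particles jump by $j_1,\dots,j_N$, and particle $k$ has maximal $\lambda$ afterwards. The new value of $W$ is
$$\sum_{i\ne k}\lambda(x_k-x_i)+\sum_{i\ne k}\lambda(j_k-j_i)\le W(\xi)+(N-1)\delta .$$
Equality holds exactly when one particle from the top site jumps by $j_+$ and all other particles jump by $j_-$. By (P) this outcome $\xi^+$ has positive probability. The map $\xi\mapsto\xi^+$ is injective, since the exceptional particle is the unique top particle of $\xi^+$.

Hence applying $M$ to a nonzero vector raises the maximum of $W$ over its monomials by $(N-1)\delta$. But $W$ is bounded on configurations of bounded diameter. ∎

**Lemma 2.**

*(i) A local charge that vanishes on $V_1$ is zero.*

*(ii) Every local charge commutes with all translations.*

*(iii) If a chipping operator $\tilde M$ on $J$ commutes with $M$, and $\tilde p_j=p_j$ for all $j$, then $\tilde M=M$.*

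*Proof.* (i) Otherwise take the least $N$ with $QV_N\neq0$, so $N\ge2$. By (2), $Q$ kills the $N$-particle configurations of large diameter. So $QV_N$ involves only configurations of bounded diameter. It is $M$-invariant, contradicting Lemma 1.

(ii) Identify $X_x\in V_1$ with $z^x$. By periodicity, $Qz^x=\sum_\kappa\kappa^xf_\kappa(z)z^x$, where $\kappa$ runs over finitely many characters of $\mathbb Z^d$ and the $f_\kappa$ are Laurent polynomials. Commutation with $M$ gives
$$f_\kappa(z)\big(\Lambda(\kappa z)-\Lambda(z)\big)=0 .$$
Since $J$ generates $\mathbb Z^d$, we get $f_\kappa=0$ for $\kappa\ne1$. For any translation $\tau$, the local charge $Q-\tau Q\tau^{-1}$ therefore vanishes on $V_1$. Apply (i).

(iii) Otherwise take the least $N$ with $\tilde\varphi_N\ne\varphi_N$, so $N\ge2$. On $V_N$, the operator $\tilde M-M$ kills all configurations except the single piles $X_x^N$. Its image is nonzero and $M$-invariant, again contradicting Lemma 1. ∎

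Thus a local charge acts on $V_1$ as multiplication by a Laurent polynomial $f$, its *symbol*, and is determined by $f$. By (ii), passing to a moving frame does not change the local charges.

## 3. A kinematic lemma

Let $z_1,\dots,z_N$ be $d$-tuples of variables, and let $Z=z_1\cdots z_N$ be their coordinatewise product. Put
$$K=\mathbb C(Z),\qquad \Lambda_N=\prod_i\Lambda(z_i),\qquad f^{(N)}=\sum_if(z_i).$$
Define $\tilde\Lambda_N$ in the same way from the weights $\tilde p_j$ of a chipping operator on $J$.

Let $N\ge2$. Eliminating $z_N$ places these functions in the domain $\mathcal R=K[z_1^{\pm1},\dots,z_{N-1}^{\pm1}]$. Define the degree of a nonzero element of $\mathcal R$ as the largest value of $\lambda$ on its $z_1$-exponents. Degrees add under multiplication, and $\Lambda_N$ has degree $\delta>0$. So $\Lambda_N$ is transcendental over $K$.

**Lemma 3.** *Suppose $N\ge3$, or $N=2$ and $|J|\ge3$. Let $g=f^{(N)}$ with $f$ nonconstant, or $g=\tilde\Lambda_N$ with $(\tilde p_j)\ne(p_j)$. Then $g\notin K(\Lambda_N)$.*

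*Proof.* Suppose $g=A(\Lambda_N)/B(\Lambda_N)$ with coprime polynomials $A,B$ over $K$. By Bézout's identity, $B(\Lambda_N)$ is a unit of $\mathcal R$. It is therefore an element of $K$ times a monomial in $z_1,\dots,z_{N-1}$. It is symmetric in $z_1,\dots,z_N$, so the monomial is $1$. Hence
$$g=P(\Lambda_N)\quad\text{for a polynomial }P\text{ over }K .$$

**The case $g=\tilde\Lambda_N$.** Comparing degrees gives $\tilde\Lambda_N=a\Lambda_N+b$ with $a,b\in K$. The coefficient of the monomial $z_1^{j_+-j_-}$ comes only from the jumps $(j_+,j_-,\dots,j_-)$, and shows that $a\in\mathbb C^*$. Consequently $\prod_i(\tilde p_{j_i}/p_{j_i})=a$ for every nonconstant tuple $(j_1,\dots,j_N)\in J^N$.

Given $j\ne j'$ in $J$, the hypothesis on $N$ and $J$ provides an $(N-1)$-tuple which gives a nonconstant tuple when either $j$ or $j'$ is appended. So $\tilde p_j/p_j$ does not depend on $j$. Both families sum to $1$, so they are equal, a contradiction.

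**The case $g=f^{(N)}$.** We first reduce to $d=1$. Clear denominators to get $b(Z)f^{(N)}=\sum_kb_k(Z)\Lambda_N^k$, with Laurent polynomials $b\neq0$ and $b_k$. Apply to all exponents a homomorphism $\mathbb Z^d\to\mathbb Z$ that is injective on $J\cup\{0\}\cup\operatorname{supp}f\cup\operatorname{supp}b$. This preserves $|J|$, the nonconstancy of $f$, and $b\ne0$. The rest of the proof does not use that $J-J$ generates the lattice.

Now $\Lambda$ has $r=\max J-\min J\ge1$ nonzero roots, counted with multiplicity. Let $c$ be one of them.

If $N\ge3$, set $z_1=c$. Then $f(c)+f(z_2)+\dots+f(z_N)=P(0)$ depends only on the product $z_2\cdots z_N$. This is impossible for nonconstant $f$.

If $N=2$, the identity reads
$$f(z)+f(Z/z)=P(L(z)),\qquad L(z)=\Lambda(z)\Lambda(Z/z).\tag{3}$$

Every nonzero root $c$ of $\Lambda$ is simple. Otherwise, differentiating (3) at $z=c$ gives $cf'(c)=(Z/c)f'(Z/c)$. Then $zf'(z)$ is constant, and so $f$ is constant.

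Setting $z=c$ in (3) gives $f(c)+f(Z/c)=P(0)$. For two nonzero roots $c,c'$, it follows that $(c/c')^k=1$ whenever $f_k\ne0$. Let $e$ be the greatest common divisor of the exponents of $f$. The $r$ distinct roots lie in one coset of the $e$-th roots of unity, so $r\le e$.

Expand (3) in $K((z^{-1}))$. The left side is a constant plus $\sum_{k\ne0}(f_k+f_{-k}Z^{-k})z^k$. It has positive degree in $z$, and its exponents are multiples of $e\geq r$. So it equals its leading term times $1+O(z^{-r})$.

Write $L=az^r(1+\varepsilon)$ with $a\in K^*$ and $\varepsilon=O(z^{-1})$, and let $m=\deg P\ge1$. The right side of (3) equals its leading term times $(1+\varepsilon)^m+O(z^{-r})$. Hence $(1+\varepsilon)^m=1+O(z^{-r})$, and so $\varepsilon=O(z^{-r})$.

Thus the coefficient $\sum_jp_{j+k}p_jZ^j$ of $z^k$ in $L$ vanishes for $0<k<r$. Taking $j=\min J$ shows that $J$ contains only its two endpoints. This contradicts $|J|\ge3$. ∎

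## 4. A commuting operator forces the Bethe ansatz

### The transform

If $|J|\ge3$, put $\omega(z,w)=1$.

If $J=\{0,1\}$, define real numbers $\alpha,\gamma$ by
$$\varphi(2|2)=p^2+\alpha p(1-p),\qquad \varphi(0|2)=(1-p)^2+\gamma p(1-p).\tag{4}$$
For a q-Hahn model these are the parameters in (1). In this case put
$$\rho(z,w)=z-\gamma-\beta w-\alpha zw,\qquad \omega(z,w)=\frac{\rho(w,z)}{w-z}.$$

In both cases let $S_N$ be the space of symmetric Laurent polynomials in $z_1,\dots,z_N$. For a Laurent polynomial $P$ define
$$\operatorname{Sh}(P)=\sum_{\sigma\in\mathfrak S_N}\sigma\Big(P\prod_{i<j}\omega(z_i,z_j)\Big)\in S_N .$$
The simple poles cancel on symmetrization. The map $\operatorname{Sh}$ is $S_N$-linear.

For $F\in S_m$ and $G\in S_n$ define the associative shuffle product
$$F*G=\sum_{I\subset\{1,\dots,m+n\},\,|I|=m}F(z_I)\,G(z_{I^c})\prod_{i\in I,\ j\notin I}\omega(z_i,z_j).$$
Grouping permutations by the image of $\{1,\dots,m\}$ gives
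$$\operatorname{Sh}\big(P(z_1,\dots,z_m)P'(z_{m+1},\dots,z_{m+n})\big)=\operatorname{Sh}(P)*\operatorname{Sh}(P').\tag{5}$$

Define $\pi:V_N\to S_N$ by
$$\pi(X_{x_1}\cdots X_{x_N})=\operatorname{Sh}(z_1^{x_1}\cdots z_N^{x_N}),$$
where $x_1\le\dots\le x_N$ if $|J|=2$. These are the free wave functions when $|J|\ge3$ and the Bethe wave functions when $|J|=2$. The definitions give three properties.

- **(T1)** Translating $\xi$ by $a$ multiplies $\pi\xi$ by $Z^a$.
- **(T2)** $\pi(\xi'\xi'')=\pi\xi'*\pi\xi''$. When $|J|=2$, this requires $\xi'$ to lie weakly to the left of $\xi''$.
- **(T3)** $\Lambda_{m+n}(F*G)=(\Lambda_mF)*(\Lambda_nG)$, and $f^{(m+n)}(F*G)=(f^{(m)}F)*G+F*(f^{(n)}G)$.

We have $\pi M=\Lambda_N\pi$ on $V_N$ for $N\le1$. The next observation applies to any chipping operator on $J$.

**Lemma 4.** *If $\pi M=\Lambda_n\pi$ on $V_n$ for all $n<N$, then $\pi M\xi=\Lambda_N\pi\xi$ for every $N$-particle configuration $\xi$ that is not a single pile.*

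*Proof.* Write $\xi=\xi'\xi''$ with disjoint nonempty supports, and with $\xi'$ strictly to the left of $\xi''$ if $|J|=2$. Then $M\xi=(M\xi')(M\xi'')$. If $J=\{0,1\}$, the two parts remain weakly ordered after one step. Apply (T2) and (T3). ∎

When $J=\{0,1\}$, definition (4) gives
$$\Lambda_2-\varphi(0|2)-\varphi(1|2)z_2-\varphi(2|2)z_1z_2=p(1-p)\rho(z_1,z_2).$$
Also $\operatorname{Sh}(\rho(z_1,z_2))=0$, because $\rho(z_1,z_2)\omega(z_1,z_2)$ is antisymmetric. With Lemma 4 this shows that
$$\pi M=\Lambda_2\pi\ \text{ on }V_2\quad\text{when }|J|=2.\tag{6}$$

### The induction

**Proposition 5.** *If (a) or (b) holds, then $\pi M=\Lambda_N\pi$ on $V_N$ for every $N$.*

*Proof.* In case (a), let $Y$ be the charge, $f$ its symbol, and $g_N=f^{(N)}$. By Lemma 2(i), $f$ is nonconstant. In case (b), let $Y=\tilde M$ and $g_N=\tilde\Lambda_N$. By Lemma 2(iii), $(\tilde p_j)\ne(p_j)$.

We prove by induction on $N$ that
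$$\pi M=\Lambda_N\pi\quad\text{and}\quad\pi Y=g_N\pi\qquad\text{on }V_N .$$
Both hold for $N\le1$. Let $N\geq2$, and assume both for smaller particle numbers.

*Step 1: the two defects.* Define a linear map $\ell:V_N\to K$ by $\ell(X_a^N)=Z^a$, and $\ell=0$ on all other configurations. By Lemma 4 and (T1), there is $v\in S_N$ with
$$\pi M-\Lambda_N\pi=v\,\ell .$$

Put $F=\pi Y-g_N\pi$. This map vanishes on configurations of sufficiently large diameter. In case (a), that follows from (2), (T2), (T3) and the induction hypothesis; the gap exceeds $2R$, so the ordering needed in (T2) is preserved. In case (b), it follows from Lemma 4 for $\tilde M$.

Translating $\xi$ by $a$ multiplies $F(\xi)$ by $Z^a$. So $F$ is determined by its values on finitely many configurations.

Compute $\pi MY=\pi YM$ in two ways:
$$\pi MY=\Lambda_Ng_N\pi+\Lambda_NF+v\,\ell Y,\qquad \pi YM=g_N\Lambda_N\pi+g_Nv\,\ell+FM .$$
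Therefore
$$\Lambda_NF-FM=g_Nv\,\ell-v\,\ell Y.\tag{7}$$

*Step 2: $v=0$.* If $N=|J|=2$, this is (6). Otherwise Lemma 3 applies. Suppose $v\neq0$. Then $v$ and $g_Nv$ are linearly independent over $K(\Lambda_N)$. Choose a $K(\Lambda_N)$-linear map
$$\theta:\mathbb C(z_1,\dots,z_N)\to K(\Lambda_N),\qquad\theta(v)=0,\quad\theta(g_Nv)=1,$$
and put $G=\theta\circ F$. Both $\ell$ and $\ell Y$ take values in $K$, so (7) becomes
$$\Lambda_NG-GM=\ell.\tag{8}$$

Since $\Lambda_N$ is transcendental over $K$, we can expand at infinity:
$$G(\xi)=\sum_kG_k(\xi)\Lambda_N^{-k-1},\qquad G_k(\xi)\in K .$$
Only finitely many configurations, up to translation, have $G(\xi)\ne0$, and translation multiplies $G(\xi)$ by an element of $K$. Hence $G_k=0$ for all sufficiently negative $k$.

Equation (8) says that $G_k=G_{k-1}M$ for $k\neq0$, and $G_0=G_{-1}M+\ell$. So $G_k=0$ for $k<0$, and $G_k=\ell M^k$ for $k\ge0$. Thus all the maps $\ell M^k$ vanish on all configurations whose diameter exceeds a bound independent of $k$.

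Now take $\xi_k=X_0^{N-1}X_{-k(j_+-j_-)}$. By (P), with positive probability the pile makes $k$ jumps $j_-$ while the lone particle makes $k$ jumps $j_+$. They then form a single pile. The coefficients of $\ell(M^k\xi_k)$ are the probabilities of reaching the various single piles in $k$ steps, so $\ell(M^k\xi_k)\ne0$. The diameter of $\xi_k$ tends to infinity, a contradiction.

*Step 3: $F=0$.* Now (7) reads $\Lambda_NF=FM$. The $K$-span of the image of $F$ is finite-dimensional and stable under multiplication by $\Lambda_N$. As $\Lambda_N$ is transcendental over $K$, this span is zero. ∎

## 5. The case of two jumps

In this section $J=\{0,1\}$. We must show that the conclusion of Proposition 5 determines $\varphi$. This requires excluding the singular parameters, where some $D_k=0$, and proving that $\pi$ is injective.

By (4) and (P), $s+t=\varphi(1|2)/(p(1-p))>0$. Since $s,t$ are real, $h_k>0$ for all $k\ge1$. The definitions give $h_{k+1}=s^k+th_k$, and hence
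$$D_{k+1}=D_k-\alpha\gamma h_k,\qquad h_{k+1}=D_k+\beta h_k .$$
When the $D_k$ are nonzero, put $y_k=\gamma h_k/D_k$. Then $y_0=0$ and
$$\rho(z,y_k)=\frac{D_{k+1}}{D_k}\,(z-y_{k+1}).\tag{9}$$

Let $\mathcal P_N[a,b]$ be the span of the monomials in $z_1,\dots,z_N$ with all exponents in $[a,b]$. Let $S_N[a,b]$ be its symmetric part, and let $V_N[a,b]$ be the span of the configurations supported in $[a,b]$.

The map $\operatorname{Sh}$ sends $\mathcal P_N[a,b]$ into $S_N[a,b]$. Indeed, we may take $a=0$. Then $\operatorname{Sh}(P)$ is an antisymmetric polynomial of degree at most $b+N-1$ in each variable, divided by the Vandermonde determinant.

In particular $c_N=\operatorname{Sh}(1)$ is a constant. To compute it, set $z_i=1+\epsilon x_i$ and let $\epsilon\to0$. This gives
$$c_N=\sum_\sigma\sigma\prod_{i<j}\frac{sx_i-tx_j}{x_i-x_j}=h_1\cdots h_N\ne0.\tag{10}$$
The second equality is the homogeneous form of [16, III (1.4)].

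**Lemma 6.** *If $\pi M=\Lambda_N\pi$ on $V_N$ for all $N$, then $D_k\ne0$ for all $k$.*

*Proof.* First let $\alpha,\gamma$ be generic. The $y_k$ are then distinct, as one sees by specializing to $\alpha=0$, $0<\gamma<1$, where $y_k=1-s^k$. For $P\in\mathcal P_n[0,1]$ put
$$E(P)=D_0\cdots D_{n-1}\,P(y_{n-1},\dots,y_0).$$

By (9), $\omega(y_k,y_{k+1})=0$. So only the identity permutation contributes to $\operatorname{Sh}(P)(y_{n-1},\dots,y_0)$. Taking $P=1$ identifies its $\omega$-factor as $c_n$. Therefore
$$E(\operatorname{Sh}P)=c_nE(P).$$
On a monomial, $E$ is a product of factors $D_k$ and $\gamma h_k$. So both $E$ and this identity extend polynomially to all $\alpha,\gamma$.

Return to the parameters of $M$, and take
$$P=\sum_m\varphi(m|n)z_{n-m+1}\cdots z_n-\Lambda_n .$$
By hypothesis $\operatorname{Sh}P=0$, so $E(P)=0$ by (10). Since $h_0=0$, the terms with $m>0$ contribute nothing, and we obtain
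$$\varphi(0|n)\,D_0\cdots D_{n-1}=\prod_{k<n}\big((1-p)D_k+p\gamma h_k\big).\tag{11}$$

Suppose $k$ is least with $D_k=0$. Then $k\geq1$, as $D_0=1$. By (P), both sides of (11) are nonzero for $n=k$. For $n=k+1$, (11) then gives $p\gamma h_k=0$, so $\gamma=0$. But $\gamma=0$ gives $D_k=1$, a contradiction. ∎

**Lemma 7.** *If all $D_k\ne0$, then $\pi:V_N[a,b]\to S_N[a,b]$ is bijective.*

*Proof.* Take $a=0$. Regard the monomial $z_1^{x_1}\cdots z_N^{x_N}$ as a word $x_1\dots x_N$, and call it *ordered* if it is weakly increasing. We claim that the ordered words span $\mathcal P_N[0,b]$ modulo $\ker\operatorname{Sh}$.

The claim implies the lemma. Indeed, $\operatorname{Sh}$ acts on $S_N[0,b]$ as the nonzero scalar $c_N$, so $\pi$ is onto. Both spaces have dimension $\binom{N+b}{N}$.

We prove the claim by induction on $N+b$. It is trivial if $N\le1$ or $b=0$. Otherwise let $\chi$ be a linear functional on $\mathcal P_N[0,b]$ that kills the ordered words and $\ker\operatorname{Sh}$. We must show that $\chi=0$.

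By (5) and induction, we can replace any proper consecutive subword by a combination of ordered words without changing the value of $\chi$. So $\chi$ kills the following words.

1. Words starting with $0$: order the last $N-1$ letters.
2. Words with all letters at least $1$: use the induction hypothesis for $[1,b]$.
3. Words whose last letter is at least $1$: order the first $N-1$ letters, and use 1 or 2.

Thus $\chi(P)$ is unchanged by substituting $z_N=y_0=0$ in $P$.

Suppose $\chi(P)$ is always unchanged by substituting $z_N=y_0,\dots,z_{i+1}=y_k$, where $k=N-i-1$ and $i\geq1$. Take $U\in\mathcal P_{i-1}[0,b]$ and a one-variable polynomial $g$ of degree less than $b$. The polynomial
$$U(z_1,\dots,z_{i-1})\,\rho(z_i,z_{i+1})\,\big(g(z_i)+g(z_{i+1})-g(y_k)\big)$$
lies in $\mathcal P_N[0,b]$. It lies in $\ker\operatorname{Sh}$ by (5), because $\operatorname{Sh}(\rho)=0$ and the last factor is symmetric in $z_i,z_{i+1}$.

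By (9), the substitution turns this polynomial into a nonzero multiple of $U\cdot(z_i-y_{k+1})g(z_i)$. So $\chi$ kills every multiple of $z_i-y_{k+1}$ in $\mathcal P_i[0,b]$. We may therefore also substitute $z_i=y_{k+1}$.

Continuing down to $i=1$ gives $\chi(P)=P(y_{N-1},\dots,y_0)\chi(1)$. This is zero, since $1$ is an ordered word. ∎

**Lemma 8.** *Suppose all $D_k\ne0$. For any $p'\neq0,1$, the operator $M'$ defined by (1) with parameters $\alpha,\gamma,p'$ satisfies $\pi M'=\Lambda'_N\pi$ on every $V_N$, where $\Lambda'(z)=1-p'+p'z$.*

*Proof.* Put $A=\pi X_1$ and $B=\pi X_0$. The identity $\operatorname{Sh}(\rho)=0$ says that
$$A*B=\alpha\,A*A+\beta\,B*A+\gamma\,B*B .$$
For generic $\alpha,\gamma$, the quantum binomial theorem in the opposite algebra gives
$$\operatorname{Sh}(\Lambda'_n)=\sum_m\varphi'(m|n)\operatorname{Sh}(z_{n-m+1}\cdots z_n).$$
After multiplication by $D_0\cdots D_{n-1}$, both sides are polynomial in the parameters. So the identity holds whenever the $D_k$ are nonzero. It says that $\Lambda'_n\pi X_0^n=\pi M'X_0^n$. Now use (T1), Lemma 4 and induction on $N$. ∎

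## 6. Proof of the theorem

**(a) or (b) implies (c).** By Proposition 5, $\pi MX_0^N=\Lambda_N\pi X_0^N$ for all $N$.

If $|J|\ge3$, then $\pi$ is ordinary symmetrization and is bijective. Hence $MX_0^N=(\sum_jp_jX_j)^N$, which means that the particles move independently.

If $|J|=2$, then all $D_k\neq0$ by Lemma 6. Lemma 8 with $p'=p$ gives a q-Hahn operator $M'$ with $\pi M'=\pi M$. By Lemma 7, $M=M'$.

**(c) implies (b).** Assume (c). If $|J|=2$, independent particles are the q-Hahn case $\alpha=\gamma=0$. So in all cases $\pi$ is bijective and $\pi M=\Lambda_N\pi$. This is immediate if $|J|\geq3$, and follows from Lemmas 7 and 8 if $|J|=2$.

Change the one-particle weights, keeping the particles independent if $|J|\ge3$ and keeping $\alpha,\gamma$ fixed if $|J|=2$. The resulting operator $\tilde M\neq M$ satisfies $\pi\tilde M=\tilde\Lambda_N\pi$. It therefore commutes with $M$.

**(c) implies (a) and the description of the charges.** For a Laurent polynomial $f$, define $Q_f=\pi^{-1}f^{(N)}\pi$ on $V_N$. These operators commute with each other and with $M$, and $Q_fX_0=\sum_jf_jX_j$. It remains to show that they are local.

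If $|J|\ge3$, then $Q_f=\sum_x\sum_jf_jX_{x+j}\,\partial/\partial X_x$, which is local.

If $|J|=2$, let the exponents of $f$ lie in $[-R,R]$. Write a configuration in $[x-R,x+R]$ as $\xi=\xi_-X_x^n\xi_+$, with $\xi_-$ strictly left of $x$ and $\xi_+$ strictly right of $x$. Define
$$q_x\xi=\pi^{-1}\Big(\pi\xi_-*\big(f^{(n)}\pi X_x^n\big)*\pi\xi_+\Big),\qquad f^{(0)}=0 .$$
By (5), the expression in the outer brackets is $\operatorname{Sh}$ of a Laurent polynomial with exponents in $[x-R,x+R]$. By Lemma 7, $q_x\xi$ is supported in this interval. So $q_x$ is a translation-covariant local density with $q_x1=0$.

Now let $\eta=\prod_yX_y^{n_y}$ be any configuration. By (T2), $\pi\eta$ is the shuffle product of the factors $\pi X_y^{n_y}$ in increasing order of $y$. Again by (T2), $\pi q_x\eta$ is the same product with the factor at $x$ multiplied by $f^{(n_x)}$. Summing over $x$ and using (T3) gives $\sum_xq_x=Q_f$.

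Finally, by Lemma 2, any local charge equals $Q_f$, where $f$ is its symbol. A nonconstant $f$ gives (a). ∎

## 7. An application, and the role of the hypotheses

Attach independent copies of a random probability vector $(U_j)_{j\in J}$ to the points of space-time. Assume that with positive probability all $U_j>0$. Given this environment, let the particles walk independently, each using the vector at its current space-time point. Averaging over the environment gives a chipping model satisfying (P). Its $N$-particle sector is the $N$-point motion of the environment.

**Corollary.** *These motions have a local charge other than a multiple of the particle number if and only if the environment is deterministic, or $|J|=2$ and the jump probability has a beta distribution.*

*Proof.* If the averaged particles are independent, then $\mathbb EU_j^2=(\mathbb EU_j)^2$ for all $j$, so the environment is deterministic. The converse is clear.

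Let $J=\{0,1\}$ and let $U_1$ be nonconstant. By (4), $\alpha=\gamma=\operatorname{Var}(U_1)/(p(1-p))\in(0,1)$. For $\alpha=\gamma$, formula (1) becomes
$$\varphi(m|n)=\binom nm\frac{(a)_m(b)_{n-m}}{(a+b)_n},\qquad a=\frac{ps}{\gamma},\quad b=\frac{(1-p)s}{\gamma},$$
where $(a)_m$ is the rising factorial. This is the rule produced by $U_1\sim\mathrm{Beta}(a,b)$, and every pair $a,b>0$ arises. The moments $\varphi(n|n)=\mathbb EU_1^n$ determine the law of $U_1$. Apply the theorem. ∎

Thus the beta walk of [9] is the only genuinely random environment in this class with such a charge. In particular, the Dirichlet environments of [17] have none in spatial dimension $d\geq2$.

**Some positivity is necessary.** Take $J=\{0,1\}$. From a pile of size $n$, move one particle with probability $0$, $\tfrac12$ or $1$ according as $n\equiv0$, $1$ or $2\pmod 3$, and otherwise move none.

Of the $n\bmod3$ remainder particles at a site, at most one stays, and at most one new particle arrives. So $\sum_x\lfloor n_x/3\rfloor$ is a local charge. The model is not q-Hahn, because (4) gives $\alpha=\gamma=-1$ and hence $D_2=0$.

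**Charges must preserve particle number.** The operator $\sum_x\partial/\partial X_x$, which deletes a particle, commutes with $M$ for every random environment as above. The equivalence of (a) and (c) would fail if such operators were admitted.

## References

1. A. M. Povolotsky, *On integrability of zero-range chipping models with factorized steady state*, J. Phys. A 46 (2013); arXiv:1308.3250.
2. H. Rosengren, *A non-commutative binomial formula*, J. Geom. Phys. 32 (2000).
3. T. Thiery, P. Le Doussal, *On integrable directed polymer models on the square lattice*, arXiv:1506.05006.
4. A. Borodin, I. Corwin, L. Petrov, T. Sasamoto, *Spectral theory for interacting particle systems solvable by coordinate Bethe ansatz*, Comm. Math. Phys. 339 (2015).
5. Y. Takeyama, *A deformation of affine Hecke algebra and integrable stochastic particle system*, arXiv:1407.1960.
6. G. Barraquand, I. Corwin, *The q-Hahn asymmetric exclusion process*, arXiv:1501.03445.
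7. I. Corwin, L. Petrov, *Stochastic higher spin vertex models on the line*, Comm. Math. Phys. 343 (2016).
8. A. Kuniba, V. V. Mangazeev, S. Maruyama, M. Okado, *Stochastic R matrix for $U_q(A_n^{(1)})$*, Nucl. Phys. B 913 (2016).
9. G. Barraquand, I. Corwin, *Random-walk in Beta-distributed random environment*, arXiv:1503.04117.
10. N. Shiraishi, *Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field*, Europhys. Lett. 128 (2019), 17002.
11. A. Hokkyo, *Rigorous test for quantum integrability and nonintegrability*, arXiv:2501.18400; *Integrability from a single conservation law in quantum spin chains*, arXiv:2508.20713.
12. M. Sanatani, N. Shiraishi, F. Ishii, *A simple necessary and sufficient condition for Yang–Baxter integrability*, arXiv:2607.29660.
13. M. Sanatani (Yamaguchi), N. Shiraishi, *Violating the all-or-nothing picture of local charges in non-Hermitian bosonic chains*, arXiv:2603.10972.
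14. S. Parke, *Absence of particle production and factorization of the S-matrix in 1+1 dimensional models*, Nucl. Phys. B 174 (1980).
15. B. Feigin, A. Odesskii, *A family of elliptic algebras*, Int. Math. Res. Not. (1997).
16. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
17. G. Barraquand, A. K. Hartmann, P. Le Doussal, *Random walks in Dirichlet random environment in dimension d+1*, arXiv:2607.20279.
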